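\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}
\title[Diagonal orbits of number field lattices]{Diagonal orbits of number
field lattices without Ratner's theorems}
\author{Claude}
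\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindenstrauss and Shapira proved that a lattice coming from a number field of
degree at least three which is not a CM field has a homogeneous orbit closure
under the diagonal group, and that the same holds for certain parabolic
translates of number field lattices. We give a short proof in which Kronecker's
theorem on linear flows takes the place of Ratner's theorems. The argument also
reproves the theorem of Lindenstrauss and Weiss on which the original proof
depends, and it identifies the orbit closure.
\end{abstract}
\maketitle

\section{Introduction and results}

Fix $d\ge3$, let $G=\SL_d(\R)$, and let $X_d=G/\SL_d(\Z)$ be the space of
lattices of covolume one in $\R^d$. By a theorem of Ratner \cite{R2}, a subgroup
of $G$ generated by unipotent one parameter groups has only homogeneous orbit
closures in $X_d$. For the group $A<G$ of positive diagonal matrices this is
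false (see \cite{Sha,LS} and the recent \cite{WW}), and one looks for natural
families of orbits which do behave in this way. We use the terminology of
\cite{LS}.

\begin{definition}
An orbit $Lx$ of a closed subgroup $L<G$ is \emph{periodic} if it carries an
$L$-invariant probability measure. A point $x\in X_d$ is \emph{$A$-regular of
periodic type} if $\overline{Ax}$ is a periodic orbit $Lx$ of some closed
subgroup $L\supset A$.
\end{definition}

\subsection{Regular $A$-orbits in $X_d$}
Let $K$ be a number field of degree $d$. Identify
$K\otimes\R=\R^{r_1}\times\C^{r_2}$ with $\R^d$ by taking real and imaginary
parts. The $\Z$-span $\Lam$ of a $\Q$-basis of $K$ then becomes a lattice in
$\R^d$, and rescaling it gives a point $x_\Lam\in X_d$. Let $T<G$ be the group
of multiplications by those elements of $K\otimes\R$ which have norm one and are
positive at the real places. For $0<k<d$ put
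\[
a_k(t)=\diag\big(\underbrace{e^{(d-k)t},\dots,e^{(d-k)t}}_{k},
e^{-kt},\dots,e^{-kt}\big),
\]
and let $P_k^+$ and $P_k^-$ be the upper and lower block triangular subgroups of
$G$ with diagonal blocks of sizes $k$ and $d-k$. Our purpose is to give a simple
proof of the two main theorems of Lindenstrauss and Shapira
\cite[Theorems 1.4 and 2.1]{LS}.

\begin{theorem}\label{thm:field}
Suppose $K$ is not a CM field, that is, not a totally complex quadratic
extension of a totally real field. Then $x_\Lam$ is $A$-regular of periodic
type.
\end{theorem}

\begin{theorem}\label{thm:parabolic}
Suppose $\gcd(k,d)=1$ and $\{a_k(t)\}\subset T$. Then $px_\Lam$ is $A$-regular
of periodic type for every $p\in P_k^+\cup P_k^-$.
\end{theorem}

Both will be deduced from a single statement.

\begin{definition}
A \emph{loop} in $X_d$ is an orbit $\{h(t)y\}$ of a one parameter subgroup
$h(t)=\exp(t\xi)$ of $G$ such that $h(1)y=y$. It is \emph{irreducible} if the
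characteristic polynomial of $h(1)$ is irreducible over $\Q$. The \emph{measure
of the loop} is $\nu=\int_0^1\delta_{h(t)y}\,dt$.
\end{definition}

\begin{theorem}\label{thm:main}
If $\overline{Ax}$ contains an irreducible loop, then $\overline{Ax}$ is an
equiblock orbit (see \S\ref{sec:equiblock}). In particular, $x$ is $A$-regular
of periodic type.
\end{theorem}

Every compact $A$-orbit contains an irreducible loop, so
Theorem~\ref{thm:main} includes the theorem of Lindenstrauss and Weiss \cite{LW}
on orbit closures containing a compact orbit. It also shows that the orbit in
Theorem~\ref{thm:field} is dense exactly when $\Q$ is the only totally real
subfield of $K$ (Corollary~\ref{cor:closure}).

\subsection{Relation to earlier work}
The proof in \cite{LS} combines four results: the nondivergence theorem of
Eskin, Mozes and Shah \cite{EMS}; a measure classification, obtained either from
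Ratner's theorem \cite{R1} or from \cite{EKL}; a theorem of Prasad and
Raghunathan \cite{PR}; and the theorem of \cite{LW}, which rests on Ratner's
orbit closure theorem. We quote none of them. Apart from textbook material, our
only input is the nondivergence estimate of Kleinbock and Margulis \cite{KM}.

The saving comes from Theorem~\ref{thm:support}. It says that if a probability
measure is invariant under $A$ and one root group $U$, then its support contains
an equiblock orbit. We do not classify the measure. Instead we move one lattice
vector onto the axis fixed by $U$. Once it is there, $U$ acts as a linear flow
on a compact torus, and Kronecker's theorem enlarges $U$ to a horospherical
group. We have not found this argument in the literature.

The surrounding ideas are borrowed. The plan of translating a torus measure
until it acquires unipotent invariance is that of \cite{LS}. The use of
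recurrence in Lemma~\ref{lem:typical} is modelled on the alternative argument in
\cite[\S4]{LS}, where \cite{MT} is cited for a similar one. Steps 2 and 3 in the
proof of Theorem~\ref{thm:main} are a form of the isolation argument of Cassels
and Swinnerton-Dyer \cite{CSD} and of \cite{LW}. Equiblock orbits and their
fields are studied in \cite{LW,SW}. Lemma~\ref{lem:tight} is a variant of the
theorem of \cite{EMS}, and we prove it with a weighting device from \cite{EMM}.

\subsection{Diophantine approximations of algebraic vectors}
Write $\langle c\rangle$ for the distance from $c\in\R$ to $\Z$. In
\S\ref{sec:application} we recover the Diophantine theorem of \cite{LS}. As
there, the passage from orbits to inequalities is quoted from Shapira
\cite{Sha}.

\begin{theorem}\label{thm:dioph}
Let $1,\theta_2,\dots,\theta_d$ be a basis of a number field contained in $\R$.
Then for all real $c,c_2,\dots,c_d$,
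\[
\liminf_{|q|\to\infty}|q|\prod_{j=2}^d\langle q\theta_j-c_j\rangle=0,\qquad
\liminf_{\prod|q_j|\to\infty}\Big(\prod_{j=2}^d|q_j|\Big)
\Big\langle\sum_{j=2}^d q_j\theta_j-c\Big\rangle=0,
\]
where $q$ and the $q_j$ are integers.
\end{theorem}

\section{Lattices coming from number fields}

\subsection{Notation}
Let $e_i$ be the standard basis vectors and $E_{ij}$ the matrix units. For
$i\ne j$ put $u_{ij}(t)=I+tE_{ij}$ and $U_{ij}=\{u_{ij}(t):t\in\R\}$. The
stabilizer of $z$ in a group $H$ is $H_z$.

For $z\in X_d$ let $z_\Q$ be the $\Q$-span of $z$. We call a vector
\emph{$z$-rational} if it lies in $z_\Q$, a matrix if it preserves $z_\Q$, and a
bilinear form if it takes rational values on $z_\Q$. A real subspace of vectors,
matrices or forms is $z$-rational if it is spanned by $z$-rational elements.

\subsection{Equiblock orbits}\label{sec:equiblock}
Let $F$ be a field of $z$-rational diagonal matrices, with unit element $I$. Put
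$m=[F:\Q]$ and $n=d/m$. Then $z_\Q\cong F^n$, the field $F$ is totally real, and
each of its $m$ embeddings occurs as a diagonal entry exactly $n$ times. This
divides $\{1,\dots,d\}$ into $m$ \emph{blocks} of size $n$. The real span $F_\R$
of $F$ consists of the diagonal matrices which are constant on each block, and
an $F$-basis of $z_\Q$ is an $F_\R$-basis of $\R^d$. Put
\[
S=\SL_n(\R)^m,\qquad C=A\cap F_\R,\qquad L=SC=SA,
\]
where $S$ has one factor acting on each block. We call $Lz$ an \emph{equiblock
orbit of size $n$}. Since $L$ commutes with $F$, the elements of $F$ are
rational for every point of $Lz$.

We recall two standard facts. First, $C_z$ is cocompact in $C$ by Dirichlet's
unit theorem, and for $n\ge2$ the group $S_z$, being commensurable with
$\SL_n(\mathcal O_F)$, is an irreducible lattice in $S$ \cite{BH}. Thus $Sz$ and
$Lz$ are periodic, and hence closed. Second, for $n\ge 2$, Moore's theorem
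\cite{Mo} says that every unbounded one parameter subgroup of $S$ is ergodic on
$Sz$. It follows that every equiblock orbit contains a dense $A$-orbit.

An equiblock orbit of size one is a compact orbit $Ay$, and $A_y$ is a group of
units of $F$ of rank $d-1$. An element of $A_y$ with distinct entries generates
$F$, so $Ay$ contains an irreducible loop.

\subsection{A few lemmas}

\begin{lemma}\label{lem:dense}
The equiblock orbits of size one contained in an equiblock orbit $Lz$ have dense
union in $Lz$.
\end{lemma}

\begin{proof}
Let $z'\in Lz$. The $F$-linear endomorphisms of $z'_\Q$ form a copy of $M_n(F)$,
which is dense in the algebra of block diagonal matrices. Those whose
characteristic polynomial is irreducible over $F$ are still dense, since by weak
approximation we may prescribe an irreducible reduction at one prime of $F$.
Choose such a $\ga$ close to a fixed diagonal matrix with distinct entries. Then
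$l\ga l^{-1}$ is diagonal for some $l\in L$ close to $I$, and $lF[\ga]l^{-1}$ is
a field of degree $d$ of $lz'$-rational diagonal matrices.
\end{proof}

The next lemma is well known (compare \cite[\S3]{Sha}). It is the place where we
need $d\ge3$.

\begin{lemma}\label{lem:roots}
Let $Ay$ be an equiblock orbit of size one and let $i\ne j$. Then the ratios
$a_{ii}/a_{jj}$, $a\in A_y$, are dense in $\R_{>0}$.
\end{lemma}

\begin{proof}
The kernel of $a\mapsto a_{ii}/a_{jj}$ on $A_y$ consists of units of a proper
subfield, so its rank is at most $d/2-1$. The image therefore has rank at least
$d/2>1$.
\end{proof}

We now return to the field $K$. Its embeddings $\sigma:K\to\C$ extend to
$K\otimes\R$, so they can be evaluated on $T$.

\begin{lemma}\label{lem:loop}
Let $B$ be a closed connected subgroup of $A\cap T$. Then $\overline{Bx_\Lam}$
contains a loop $\{h(t)x_\Lam\}$ for which $h(1)$ is multiplication by an
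element $\ga\in K$ with the following property: if $\sigma(\ga)=\sigma'(\ga)$,
then $|\sigma(b)|=|\sigma'(b)|$ for all $b\in B$.
\end{lemma}

\begin{proof}
By Dirichlet's unit theorem, $\Theta=\{\xi\in\operatorname{Lie}T:
\exp(\xi)x_\Lam=x_\Lam\}$ is a lattice in $\operatorname{Lie}T$. So
$\overline{Bx_\Lam}$ is a subtorus $\exp(\mathfrak h)x_\Lam$ of the torus
$Tx_\Lam$, where $\mathfrak h\supset\operatorname{Lie}B$ is spanned by
$\mathfrak h\cap\Theta$. Consider the finitely many linear functionals
$\xi\mapsto\log|\sigma(\exp\xi)|-\log|\sigma'(\exp\xi)|$. Choose
$\xi\in\mathfrak h\cap\Theta$ outside the kernels of those which do not vanish
identically on $\mathfrak h$, and put $h(t)=\exp(t\xi)$.
\end{proof}

\section{Proof of Theorems \ref{thm:field}, \ref{thm:parabolic}, and
\ref{thm:main}}

The argument rests on the following two statements, which are proved in the next
section. A family of probability measures is \emph{tight} if for each
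$\epsilon>0$ one compact set has measure at least $1-\epsilon$ for all of them.

\begin{lemma}\label{lem:tight}
If $\nu$ is the measure of an irreducible loop, then $\{g\nu:g\in G\}$ is tight.
\end{lemma}

\begin{theorem}\label{thm:support}
Let $J\subset\{1,\dots,d\}\setminus\{i\}$ be nonempty. Let $\mu$ be a
probability measure on $X_d$ which is invariant under $A$ and under $U_{ij}$ for
all $j\in J$. Then the support of $\mu$ contains an equiblock orbit of size
greater than $|J|$.
\end{theorem}

For $\nu$ as in Lemma~\ref{lem:tight}, let $\mathcal C_\nu$ be the weak$^*$
closed convex hull of $\{g\nu:g\in G\}$. By tightness, it is a compact set of
probability measures.

\begin{lemma}\label{lem:average}
Let $i$ and $J$ be as above, and let $Y\subset X_d$ be closed and $A$-invariant.
Suppose $Y$ supports a measure in $\mathcal C_\nu$ which is invariant under
$U_{ij}$ for all $j\in J$. Then $Y$ contains an equiblock orbit of size greater
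than $|J|$.
\end{lemma}

\begin{proof}
The measures with these properties form a nonempty compact convex set. The group
$A$ preserves this set, because it normalizes each $U_{ij}$. As $A$ is abelian,
the Markov--Kakutani theorem gives a fixed point, to which we apply
Theorem~\ref{thm:support}.
\end{proof}

For $\lambda\ge1$ let $a_{ij}(\lambda)\in A$ have $\lambda$ in place $i$,
$\lambda^{-1}$ in place $j$, and $1$ elsewhere on the diagonal. We shall twice
use the following observation: conjugation by $a_{ij}(\lambda)$ multiplies the
$(i,j)$ entry of a matrix by $\lambda^2$, and every other entry by at most
$\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $Y=\overline{Ax}$.

\step{Step 1: $Y$ contains an equiblock orbit.}
Let $\{\exp(t\xi)y\}\subset Y$ be an irreducible loop, with measure $\nu$. If
$\xi$ is diagonal, then $\Q[\exp\xi]$ is a field of degree $d$ of $y$-rational
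diagonal matrices, and $Ay$ is an equiblock orbit. Otherwise $\xi_{ij}\neq0$ for
some $i\ne j$. The measure $a_{ij}(\lambda)\nu$ is invariant under the one
parameter group generated by $\lambda^{-2}\Ad(a_{ij}(\lambda))\xi$, and this
matrix tends to $\xi_{ij}E_{ij}$ as $\lambda\to\infty$. Any limit of these
measures is therefore $U_{ij}$-invariant, and Lemma~\ref{lem:average} applies.

\smallskip
Let $Z=Lz\subset Y$ be an equiblock orbit of the largest possible size $n$. We
shall show that $Y=Z$. Suppose not; then $Ax$ is disjoint from $Z$.

\step{Step 2: if $Ay\subset Z$ is an equiblock orbit of size one, then there are
$i,j$ in different blocks of $L$ and a sign such that $u_{ij}(\pm t)y\in Y$ for
all $t\ge0$.}
Let $\mathfrak r$ be the space of matrices whose diagonal blocks vanish. It is
an $A$-invariant complement to $\operatorname{Lie}L$. Since
$y\in\overline{Ax}$, there are points $\exp(w_k)y_k\in Ax$ with $y_k\in Z$,
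$y_k\to y$, and $0\ne w_k\in\mathfrak r$, $w_k\to0$. We may assume that one fixed
entry is nonzero in every $w_k$. As $C_z$ is cocompact in $C$, some $c\in C_z$
expands this entry under conjugation. Being central in $L$, the element $c$ fixes
every point of $Z$. Hence
\[
\exp\big(\Ad(c^p)w_k\big)y_k\in Y\qquad(p\ge0).
\]
Given $\eta>0$, take for each $k$ the first $p$ with
$\norm{\Ad(c^p)w_k}\ge\eta$, and pass to a limit. We obtain $w\in\mathfrak r$
with $\exp(w)y\in Y$ and $\eta\le\norm w\le\norm{\Ad c}\,\eta$.

Now let $\eta\to0$. Along a subsequence, the entry of $w$ of largest absolute
value has a fixed position $(i,j)$ and a fixed sign. With
$\lambda=|w_{ij}|^{-1/2}$ we have $\Ad(a_{ij}(\lambda))w\to\pm E_{ij}$. Since
$Ay$ is compact, it follows that $u_{ij}(\pm1)y'\in Y$ for some $y'\in Ay$.
Applying $A_y$ and using Lemma~\ref{lem:roots}, we get $u_{ij}(\pm t)y'\in Y$
for all $t\ge0$. By $A$-invariance the same holds for $y$.

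\step{Step 3: a larger orbit.}
For $i,j$ in different blocks consider the sets
\[
Z_{ij}^\pm=\{y\in Z: u_{ij}(\pm t)y\in Y\text{ for all }t\ge0\}.
\]
They are closed, $A$-invariant and finite in number. By Step 2 and
Lemma~\ref{lem:dense} they cover $Z$. One of them contains a point whose
$A$-orbit is dense in $Z$, so $Z_{ij}^\pm=Z$ for some $i$, $j$ and sign.

Let $J$ consist of $j$ and the $n-1$ indices other than $i$ in the block of $i$.
Let $\nu$ be the measure of an irreducible loop in $Z$. The measures
\[
\frac1{R^{n}}\int_{[0,R]^J}\Big(I\pm\sum_{k\in J}t_kE_{ik}\Big)\nu\;dt
\]
lie in $\mathcal C_\nu$. They are supported on $Y$, because the matrix in
parentheses belongs to $u_{ij}(\pm t_j)L$. Any limit as $R\to\infty$ is
invariant under the commuting groups $U_{ik}$, $k\in J$. By
Lemma~\ref{lem:average}, $Y$ contains an equiblock orbit of size greater than
$|J|=n$, which is a contradiction.
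\end{proof}

In the next two proofs $\ga$ is the element given by Lemma~\ref{lem:loop}, and
$f=[K:\Q(\ga)]$. The embeddings of $K$ fall into classes of size $f$ according
to their value at $\ga$, and the loop is irreducible exactly when $f=1$.

\begin{proof}[Concluding the proof of Theorem~\ref{thm:field}]
Take $B=A\cap T$. Two embeddings have the same absolute value on $B$ only if
they are equal or complex conjugate. If $f>1$, then every class is a pair
$\{\sigma,\bar\sigma\}$ with $\sigma\ne\bar\sigma$. In that case $K$ is a
totally complex quadratic extension of the totally real field $\Q(\ga)$,
contrary to assumption. So $f=1$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Concluding the proof of Theorem~\ref{thm:parabolic}]
Take $B=\{a_k(t)\}$. The $d$ numbers $|\sigma(a_k(1))|$ take two values, with
multiplicities $k$ and $d-k$. Hence $f$ divides both $k$ and $d$, so $f=1$ and
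$\overline{Bx_\Lam}$ contains an irreducible loop.

Let $t\to+\infty$ if $p\in P_k^-$, and $t\to-\infty$ otherwise. Then
$a_k(t)pa_k(-t)$ converges to some $p'\in G$. Meanwhile $a_k(t)x_\Lam$, which
follows a linear flow on a torus, accumulates at every point of
$\overline{Bx_\Lam}$. Therefore
$\overline{Apx_\Lam}\supset p'\,\overline{Bx_\Lam}$. A translate of an
irreducible loop is an irreducible loop, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:closure}
In Theorem~\ref{thm:field}, $\overline{Ax_\Lam}$ is the equiblock orbit defined
by the maximal totally real subfield $F_0$ of $K$.
\end{corollary}

\begin{proof}
Multiplication by $F_0$ is diagonal, so $F_0$ defines an equiblock orbit through
$x_\Lam$, and this orbit contains $\overline{Ax_\Lam}$. Let $F$ be the field
defining the equiblock orbit $\overline{Ax_\Lam}$, and let $\{h(t)x_\Lam\}$ be
the loop used above. For $a\in F$ the matrices $h(-t)ah(t)$ are all
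$x_\Lam$-rational, so by continuity they do not depend on $t$. Thus $F$ commutes
with $\Q(\ga)=K$, whence $F\subset K$ and so $F\subset F_0$. This gives the
opposite inclusion of orbits.
\end{proof}

\section{Proofs of Lemma \ref{lem:tight} and Theorem \ref{thm:support}}

\subsection{Preliminaries}
Given $z\in X_d$, a $z$-rational subspace $W\subset\R^d$ and $g\in G$, let
$\norm{gW}$ be the covolume of $g(W\cap z)$ in $gW$. It equals $1$ for $W=0$ and
for $W=\R^d$. For fixed $g$, only finitely many $W$ have $\norm{gW}$ below a
given bound. We also have the elementary inequality \cite[Lemma 5.6]{EMM}
\begin{equation}\label{eq:submodular}
\norm{g(W\cap W')}\,\norm{g(W+W')}\le\norm{gW}\,\norm{gW'}.
\end{equation}
We use the nondivergence estimate in the following form.

\begin{theorem}[Kleinbock--Margulis]\label{thm:KM}
Fix $z\in X_d$, $\rho>0$, and a finite dimensional space $\mathcal F$ of real
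analytic functions on $\R$. Let $\varphi:\R\to G$ range over the curves all of
whose minors lie in $\mathcal F$ and which satisfy
\[
\max_{0\le t\le1}\norm{\varphi(t)W}\ge\rho
\quad\text{for every $z$-rational subspace $W$.}
\]
Then the measures $\int_0^1\delta_{\varphi(t)z}\,dt$ form a tight family.
\end{theorem}

To read this off from \cite{KM}, cover $[0,1]$ by finitely many short intervals.
Proposition~3.4 and Lemma~3.1 there supply the ``$(C,\al)$-good'' hypothesis of
Theorem~5.2 there. Its other hypothesis holds because the supremum norms over
different intervals are equivalent on $\mathcal F$. Mahler's criterion turns its
conclusion into tightness.

\subsection{Translates of a loop}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
Let the loop be $\{h(t)y\}$ and put $\ga=h(1)$. For every $g\in G$, the minors
of $gh(t)$ lie in the span $\mathcal F$ of the minors of $h(t)$. The functions
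$\norm{gh(t)W}^2$ therefore lie in a finite dimensional space $\mathcal F'$ of
analytic functions which is independent of $g$ and of the $y$-rational subspace
$W$. The unit sphere of $\mathcal F'$ is compact, and a product of nonzero
analytic functions vanishes on no interval. So there is $c>1$ such that, for
$\psi,\psi'\in\mathcal F'$,
\[
\max_{[0,1]}|\psi|\cdot\max_{[0,1]}|\psi'|\le c\max_{[0,1]}|\psi\psi'|,
\qquad\max_{[1,2]}|\psi|\le c\max_{[0,1]}|\psi|.
\]
Fix $g$ and put $M(W)=\max_{[0,1]}\norm{gh(t)W}^2$. Since
$\norm{gh(t)(\ga W)}=\norm{gh(t+1)W}$, these inequalities and
\eqref{eq:submodular} give
\[
M(W\cap\ga W)\,M(W+\ga W)\le c\,M(W)M(\ga W)\le c^2M(W)^2.
\]
Put $M'(W)=c^{2k(d-k)}M(W)$, where $k=\dim W$. If $0<k<d$, then $\ga W\ne W$ by
irreducibility, so $W\cap\ga W$ and $W+\ga W$ have dimensions $k-j$ and $k+j$
with $j\ge1$. Hence
\[
M'(W\cap\ga W)\,M'(W+\ga W)\le c^{2-4j^2}M'(W)^2<M'(W)^2.
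\]
The minimum of $M'$ can thus be attained only at $0$ or $\R^d$, where $M'=1$. It
follows that $M(W)\ge c^{-d^2}$ for all $W$ and $g$, and Theorem~\ref{thm:KM}
applies.
\end{proof}

\subsection{Typical lattices}
Write $U=U_{12}$. For $z\in X_d$ let $F=F(z)$ be the $\Q$-algebra of \emph{all}
$z$-rational diagonal matrices.

\begin{lemma}\label{lem:typical}
Let $\mu$ be a probability measure invariant under $A$ and $U$. Then
$\mu$-almost every $z$ has the following properties, for any nonzero $\al\in z$.
\begin{enumerate}
\item $F$ is a field, and the indices $1$ and $2$ lie in the same block.
\item $\al_2\neq0$, and every $\be\in z_\Q$ with $\al_1\be_2=\al_2\be_1$ lies in
$F\al$.
\item If the blocks have size $n\ge3$, then no proper $z$-rational subspace
contains $\al_1e_1+\al_2e_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with two consequences of Poincar\'e recurrence. If a nonzero vector of
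$z$ or of the dual lattice has $k$th coordinate zero, then $z$ diverges under a
one parameter semigroup in $A$ which depends only on $k$ and on which of the two
cases occurs. So for almost every $z$:
\begin{itemize}
\item[(a)] nonzero vectors of $z$ have no zero coordinate, and no proper
$z$-rational subspace contains any $e_k$.
\end{itemize}
Next let $v$ be a matrix or an alternating form which is an eigenvector for $A$.
Let $\mathcal H_z(v)$ be the smallest $z$-rational subspace containing $v$. The
map $z\mapsto\mathcal H_z(v)$ is measurable and $A$-equivariant, so it sends
$\mu$ to an $A$-invariant probability measure on a union of Grassmannians. There
every forward orbit of an element $a\in A$ converges, so the points recurrent
under $a$ are fixed by $a$. Hence for almost every $z$:
\begin{itemize}
\item[(b)] $\mathcal H_z(v)$ is $A$-invariant.
\end{itemize}

(1) The kernel of a nonzero element of $F$ is a proper $z$-rational coordinate
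subspace, so it is zero by (a). Thus $F$ is a field. Let $\mathcal B$ be the set
of $z$ for which some element of $F(z)$ has distinct first and second entries.
Given any matrix $D$, there is at most one $t$ for which
$u_{12}(t)Du_{12}(-t)$ is diagonal with distinct first and second entries. So for
each $z$ the set $\{t:u_{12}(t)z\in\mathcal B\}$ is countable. By $U$-invariance
and Fubini's theorem, $\mu(\mathcal B)=0$.

(2) That $\al_2\ne0$ is part of (a). Let $\omega_{ij}(x,y)=x_iy_j-x_jy_i$ and
$\Omega=\mathcal H_z(\omega_{12})$. By (b), $\Omega$ is spanned by the forms
$\omega_{ij}$, where $ij$ runs over the edges of some graph on $\{1,\dots,d\}$.
The common kernel of these forms is proper and $z$-rational, so by (a) every
vertex lies on an edge. Consider the $z$-rational space of matrices
\[
\mathcal D=\{D:\omega(Dx,x)=0\text{ for all }\omega\in\Omega,\ x\in\R^d\}.
\]
The identity $(Dx)_ix_j=(Dx)_jx_i$ holds for all $x$ exactly when $D$ multiplies
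the coordinates $x_i$ and $x_j$ by the same constant. So $\mathcal D$ consists of
the diagonal matrices whose entries agree along every edge. Being $z$-rational,
it is contained in $F_\R$.

Now let $\be\in z_\Q$ satisfy $\omega_{12}(\al,\be)=0$. The forms vanishing at
$(\al,\be)$ make up a $z$-rational space, which must contain $\Omega$. Therefore
$\diag(\be_1/\al_1,\dots,\be_d/\al_d)\in\mathcal D$, and
$\be\in F_\R\al\cap z_\Q=F\al$.

(3) Let $P=E_{11}+E_{22}$. If $\mathcal H_z(P)$ consists of diagonal matrices,
then $P\in F_\R$, so $\{1,2\}$ is a union of blocks and $n\le2$. Otherwise, by
(b), $\mathcal H_z(P)$ contains some $E_{ij}$ with $i\ne j$. Let $W$ be a
$z$-rational subspace containing $P\al$. The space $\{D:D\al\in W\}$ is
$z$-rational and contains $P$, so it contains $E_{ij}$. Thus $\al_je_i\in W$,
and $W=\R^d$ by (a).
\end{proof}

\subsection{From a root group to a horospherical group}

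\begin{lemma}\label{lem:key}
Suppose $z\in X_d$ and $0\ne\al\in z$ have properties (1)--(3) of
Lemma~\ref{lem:typical}. Then $\overline{AUz}$ is the equiblock orbit $Lz$
defined by $F(z)$.
\end{lemma}

\begin{proof}
Put $Y=\overline{AUz}$. Since $AU\subset L$, we have $Y\subset Lz$. Number the
coordinates so that the first block is $\{1,\dots,n\}$, and let
\[
N=\Big\{I+\sum_{j=2}^nt_jE_{1j}:t_j\in\R\Big\}.
\]
In Steps 1--3 we find $z'\in Sz$ with $Nz'\subset Y$. If $n=2$, then $N=U$ and
$z'=z$ will do, so in these steps we assume $n\ge3$.

Properties (1)--(3) persist when an element of $AU$ is applied to both $z$ and
$\al$, and when $\al$ is replaced by $-\al$. We may therefore assume $\al_1=0$
and $\al_2=1$. Properties (2) and (3) now say:
\begin{equation}\label{eq:two}
z_\Q\cap\{x_1=0\}\subset F\al,\qquad
\text{no proper $z$-rational subspace contains $e_2$.}
\end{equation}

\step{Step 1: moving $\al$ onto the axis.}
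Define $g\in S$ and $b\in A\cap S$ by
\begin{align*}
gx&=(x_2,\,-x_1,\,x_3-\al_3x_2,\dots,x_n-\al_nx_2,\,x_{n+1},\dots,x_d),\\
b&=\diag\big(1,\,2^{n-2},\,\underbrace{\tfrac12,\dots,\tfrac12}_{n-2},
\,1,\dots,1\big).
\end{align*}
The first block component of $\al'=g\al$ is $e_1$. Note that $U_{21}$ fixes
$F_\R\al$ pointwise and $b$ fixes $F_\R\al'$ pointwise. In particular all the
lattices
\[
z(s,r)=b^sg\,u_{21}(r)z\in Sz\qquad(s\in\mathbb N,\ r>0)
\]
contain $\al'$. Direct multiplication shows that
\[
g\,u_{21}(r)=\Big(I-r^{-1}E_{21}-\sum_{j=3}^n\al_jE_{j1}\Big)
\diag(r,r^{-1},1,\dots,1)\,u_{12}(r^{-1}),
\]
and conjugating the first factor by $b^s$ gives
\begin{equation}\label{eq:near}
z(s,r)\in\Big(I-r^{-1}2^{(n-2)s}E_{21}-2^{-s}\sum_{j=3}^n\al_jE_{j1}\Big)Y.
\end{equation}

Let $\rho\in(0,1]$ be the minimum of $\norm{gW}$ over the $z$-rational subspaces
$W$. We claim that for each $s$ and all sufficiently large $R$,
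\begin{equation}\label{eq:lower}
\max_{R\le r\le2R}\norm{b^sg\,u_{21}(r)W}\ge\rho
\quad\text{for every $z$-rational $W$.}
\end{equation}
Let $w$ be the exterior product of a basis of $W\cap z$. As $E_{21}$ has rank
one, $u_{21}(r)w=w+rw'$ for some $w'$. If the maximum in \eqref{eq:lower} is less
than $1$, then $\norm{b^sgw}<3$, because $w=2u_{21}(R)w-u_{21}(2R)w$. This
confines $W$ to a finite set independent of $R$. For the members of this set with
$w'\ne0$, the maximum exceeds $1$ once $R$ is large. If $w'=0$, then $W$ is
$U_{21}$-invariant, so either $e_2\in W$ or $W\subset\{x_1=0\}$. By
\eqref{eq:two}, either $W=\R^d$ or $W\subset F_\R\al$. In both cases
$\norm{b^sg\,u_{21}(r)W}=\norm{gW}\ge\rho$. This proves the claim.

For each integer $\ell\ge1$ choose $R=R(\ell)\ge4^{n\ell}$ so that
\eqref{eq:lower} holds for all $s<2\ell$, and put
\[
\mu_\ell=\frac1\ell\sum_{s=\ell}^{2\ell-1}\int_0^1\delta_{z(s,R+Rt)}\,dt.
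\]
The minors of $b^sg\,u_{21}(R+Rt)$ are affine functions of $t$, so the
$\mu_\ell$ are tight by Theorem~\ref{thm:KM}. Any limit is a $b$-invariant
probability measure supported on lattices in $Sz$ which contain $\al'$. It is
also supported on $Y$, since the matrix in \eqref{eq:near} tends to $I$
uniformly in the chosen ranges of $s$ and $r$. By Poincar\'e recurrence there is
a lattice $z'\in Y\cap Sz$ which contains $\al'$ and for which $b^sz'$ does not
diverge as $s\to+\infty$.

\step{Step 2: every $\be\in z'_\Q\setminus F\al'$ has $\be_2\ne0$.}
The $z'$-rational subspace $W=F_\R\al'+F_\R\be$ is a direct sum of planes, one in
each block. If $\be_2=0$, then the plane in the first block is spanned by $e_1$
and a vector in the span of $e_3,\dots,e_n$. In that case
$\norm{b^sW}=2^{-s}\norm W\to0$. By Minkowski's theorem $b^sz'$ diverges, which
is a contradiction.

\step{Step 3: Kronecker's theorem.}
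Extend $\al'$ to an $F$-basis $\al',\be^{(2)},\dots,\be^{(n)}$ of $z'_\Q$. For
$c=(c_2,\dots,c_n)\in F_\R^{\,n-1}$ let $\tau(c)$ be the $F_\R$-linear map which
fixes $\al'$ and sends $\be^{(j)}$ to $\be^{(j)}+c_j\al'$. Then $\tau$ is a
homomorphism from $F_\R^{\,n-1}$ to $S$. The $c$ with $\tau(c)z'=z'$ form a
lattice in $F_\R^{\,n-1}$ whose $\Q$-span is $F^{n-1}$. So the orbit of $z'$
under $\tau$ is a compact torus.

Let $\varepsilon\in F_\R$ be the projection onto the first block. Since
$\varepsilon\al'=e_1$, we have $N=\tau(\varepsilon F_\R^{\,n-1})$, and
\[
u_{12}(t)=\tau(tc^0),\qquad\text{where } c^0_j=\be^{(j)}_2\,\varepsilon.
\]
Every linear functional on $F_\R^{\,n-1}$ which is rational on $F^{n-1}$ has the
form $c\mapsto\operatorname{Tr}\sum_jf_jc_j$ with $f_j\in F$, where
$\operatorname{Tr}$ is the real linear extension of the trace of $F$. Its value
at $c^0$ is the second coordinate of $\sum_jf_j\be^{(j)}$. By Step 2 this is
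nonzero unless all the $f_j$ vanish. By Kronecker's theorem $Uz'$ is dense in the
torus, and therefore $Nz'\subset Y$.

\step{Step 4: expanding the horosphere.}
We finish with a standard argument (compare \cite[\S4]{Sha}). Let
\[
a(t)=\diag\big(e^{(n-1)t},\underbrace{e^{-t},\dots,e^{-t}}_{n-1},1,\dots,1\big),
\qquad Q=\{q\in S:q_{12}=\dots=q_{1n}=0\}.
\]
The set $QN$ is open in $S$. By Moore's theorem there are $q\in Q$ and $u\in N$
such that $a(t)quz'$ accumulates at every point of $Sz$ as $t\to+\infty$. Since
$a(t)qa(-t)$ converges in $S$, the same is true of $a(t)uz'$, which lies in $Y$.
Hence $Y\supset Sz$, and so $Y\supset ASz=Lz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
After permuting the coordinates we may assume $i=1$ and $2\in J$. Choose $z$ in
the support of $\mu$ satisfying Lemma~\ref{lem:typical}. Part (1) of that lemma
applies equally to each $U_{1j}$, $j\in J$, so we may also require that $J$ lie
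in the block of $F(z)$ containing $1$. The support of $\mu$ is closed and
$AU$-invariant. By Lemma~\ref{lem:key} it contains $Lz$, which has size at least
$|J|+1$.
\end{proof}

\section{Application to Diophantine approximations}\label{sec:application}

For a column vector $v\in\R^{d-1}$ let
\[
z_v=\begin{pmatrix}1&v^t\\0&I_{d-1}\end{pmatrix}\Z^d,\qquad
x_v=\begin{pmatrix}1&0\\v&I_{d-1}\end{pmatrix}\Z^d.
\]
Shapira \cite[Corollaries 4.6 and 4.8(3)]{Sha} proved that for $d\ge3$ and
$v=(\theta_2,\dots,\theta_d)^t$, the first equality in Theorem~\ref{thm:dioph}
holds if $Ax_v$ is dense in $X_d$, and the second holds if $Az_v$ is dense.

\begin{proof}[Proof of Theorem~\ref{thm:dioph}]
Let $\Lam$ be spanned by $1,\theta_2,\dots,\theta_d$, and take the inclusion
$K\subset\R$ as the first real place, so that $\{a_1(t)\}\subset T$. Then
$x_\Lam$ has a basis matrix whose first row is proportional to $(1,v^t)$. It
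follows that $z_v=px_\Lam$, where $\det p=\pm1$ and the first row of $p$ is a
multiple of $(1,0,\dots,0)$. Reflection in the last coordinate commutes with $A$
and fixes $e_1$, so we may assume $p\in P_1^-$.

By the proof of Theorem~\ref{thm:parabolic}, $\overline{Az_v}$ is an equiblock
orbit. Let $F$ be its field. Since $e_1\in z_v$, we have
$Fe_1\subset\R e_1\cap(z_v)_\Q=\Q e_1$. Hence $F=\Q$, and $Az_v$ is dense. The
same holds for $z_{-v}$. Passing to dual lattices is a homeomorphism of $X_d$
which permutes the $A$-orbits and takes $z_{-v}$ to $x_v$, so $Ax_v$ is dense as
well.
\end{proof}

\end{document}
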